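\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\D}{\mathrm{d}}
\newcommand{\Bu}{\bm{u}}
\newcommand{\Bv}{\bm{v}}
\newcommand{\Bw}{\bm{w}}
\newcommand{\Bb}{\bm{b}}
\newcommand{\Bf}{\bm{f}}
\newcommand{\Bx}{\bm{x}}
\newcommand{\By}{\bm{y}}
\newcommand{\Bz}{\bm{z}}
\newcommand{\Be}{\bm{e}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\CX}{\mathcal{X}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CV}{\mathcal{V}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\one}{\mathbf{1}}

\title{On the optimal recovery threshold in the Schr\"odingerization\\ of linear dynamical systems with unstable modes}
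\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Schr\"odingerization embeds a linear system $\Bu'=A(t)\Bu+\Bb(t)$ in a unitary evolution with an extra variable $p$. Jin, Liu and Ma proved that the solution of the homogeneous system can be read off exactly in the region $p\ge\lambda^+_{\max}(H_1)T$, where $H_1$ is the Hermitian part of $A$. The number of repetitions is exponential in this threshold, even when the system is stable. We show that the loss is shared by every basis-independent scheme that passes through the time interval once, even for almost contractive systems and at fixed accuracy.

We then lower the threshold to its optimal value, the logarithm of the norm of the solution operator. For a homogeneous system with propagator $\Phi$, this reaches every $p>\log\|\Phi(T,0)\|$. The warped phase is reflected from an exponential wall whose coefficient is $\D/\D t-A(t)$, and recovery from the outgoing wave is exact. The theorem covers all well-posed systems, with source terms and with no bound on $H_1$. Its success probability is the largest that any exact quantum procedure can obtain from one copy of the data. For ill-posed problems the same wave gives the truncated singular value regularization. We also give error estimates for a run of logarithmic duration with a wall of finite height, and show that the mean coupling to $A$ has the optimal order.
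\end{abstract}

\section{Introduction}

A quantum computer stores a vector of dimension $n$ in $\log_2n$ qubits, which makes it an attractive tool for large differential equations. We study the linear dynamical system
\begin{equation}\label{eq:ODE}
\frac{\D}{\D t}\Bu=A(t)\Bu+\Bb(t),\qquad \Bu(0)=\Bu_0,\qquad 0\le t\le T,
\end{equation}
where $A(t)$ is an $n\times n$ matrix or a differential operator. We write $\Phi(t,s)$ for the propagator of the homogeneous equation, and $M$ for an upper bound on $\|\Phi(t,s)\|$ over $0\le s\le t\le T$.

Since quantum devices evolve states unitarily, \eqref{eq:ODE} must first be embedded in a Schr\"odinger equation. Schr\"odingerization \cite{JLY} does this with an auxiliary variable $p$, and the linear combination of Hamiltonian simulations (LCHS) \cite{ALL,ACL} is closely related. Both start from the splitting
\[
A=H_1+iH_2,\qquad H_1=(A+A^\dagger)/2,\qquad H_2=(A-A^\dagger)/(2i),
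\]
and are designed for $H_1\le0$. Jin, Liu and Ma \cite[Theorem 3.1]{JLM} treated positive eigenvalues of $H_1$. For $\Bb=0$ they proved that the Schr\"odingerized solution $\Bw$ satisfies
\begin{equation}\label{eq:old}
\Bu(T)=e^p\Bw(T,p)=e^p\int_p^\infty\Bw(T,q)\,\D q
\qquad\text{for } p\ge p^\Diamond=\lambda^+_{\max}(H_1)T,
\end{equation}
where $\lambda^+_{\max}(H_1)=\max\{0,\sup_t\lambda_{\max}(H_1(t))\}$. The resulting algorithm needs $\CO(e^{p^\Diamond}\|\Bu_0\|/\|\Bu(T)\|)$ rounds of amplitude amplification.

Later work improved the dependence on the precision \cite{JLMPY,LS} and optimized the kernel \cite{AB,NY}. The threshold has changed little. A time-dependent scalar shift replaces $p^\Diamond$ by $\int_0^T\lambda_{\max}(H_1(t))\,\D t$ \cite{ALL,LS}, which is the best general threshold we know of; see also \cite{Cou,HA,Li}. By Gronwall's inequality,
\begin{equation}\label{eq:chain}
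\log\|\Phi(T,0)\|\le\int_0^T\lambda_{\max}(H_1(t))\,\D t\le p^\Diamond .
\end{equation}
Unitarity forces only the first of these quantities, and the gap can be very large. For a stable non-normal matrix the left side decreases to $-\infty$ while the other two may grow linearly in $T$. For a well-posed hyperbolic system the other two may be infinite.

In this paper we close the gap. We first show that the dynamics has to be changed. For every $\eta>0$ there are systems with $M\le1+\eta$ and $\|\Bu(T)\|\ge\|\Bu_0\|$ on which every \emph{time-local} scheme loses the full factor $e^{p^\Diamond}$, even at fixed accuracy (Theorem~\ref{thm:barrier}). This class contains Schr\"odingerization and LCHS with arbitrary profiles and kernels.

Our main result (Theorem~\ref{thm:main}) concerns a different Schr\"odinger equation,
\begin{equation}\label{eq:new}
\partial_\tau\Bv+\partial_p\Bv=-2e^{2p}L\Bw,\qquad
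\partial_\tau\Bw-\partial_p\Bw=2e^{2p}L^\dagger\Bv .
\end{equation}
Here $L$ is the operator $\D/\D t-A(t)$ together with the initial condition, so that $\CS=L^{-1}$ is the solution operator of \eqref{eq:ODE}. A fixed incoming wave carries the data. The outgoing wave satisfies both recovery formulas in \eqref{eq:old} for
\begin{equation}\label{eq:pstar}
p\ge p_*=\log\|\CS\| .
\end{equation}
No exact procedure has a larger success probability, even one designed for a single known $A$ (Theorem~\ref{thm:optimal}). A stretch transformation brings $p_*$ arbitrarily close to the left side of \eqref{eq:chain}, and to its analogue for inhomogeneous problems (Theorem~\ref{thm:inhom}). The gain is not paid for by an exponentially large Hamiltonian. If $\|\Phi(T,0)\|\le m\le M$, the mean integrated coupling to $A$ is $\CO(M^2T/m)$, and this order cannot be improved (Theorem~\ref{thm:cost}).

Several ingredients come from earlier work. Algorithms that encode the whole trajectory in one linear system \cite{Berry,Krovi,LSu,Proj} already have cost polynomial in $M$. We take from them the ideas of inverting $\D/\D t-A$ and of weighting the first and last blocks. They are digital and approximate, and we do not claim to improve their matrix query counts. Fourier representations of $1/x$ are used for inversion in \cite{CKS} and, with continuous variables, in \cite{AKWL}. Remark~\ref{rem:fourier} explains why these do not attain \eqref{eq:pstar}. Time is treated as an auxiliary coordinate in \cite{CJL,JLM}. For scalar $L$, equation \eqref{eq:new} is the Dirac equation in Rindler coordinates, whose Bessel solutions are classical \cite{Sierra,SMG}. The new step is to use its translation covariance, which shifts a wave by exactly the logarithm of each singular value of $\CS$.

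Section~\ref{sec:review} recalls the existing scheme and proves the barrier. Section~\ref{sec:recovery} contains the recovery theorem and its optimality. Error estimates and costs are derived in section~\ref{sec:error}, and source terms are discussed in section~\ref{sec:inhom}. Section~\ref{sec:examples} gives three examples.

We write $f\lesssim g$ if $f\le Cg$ with an absolute constant $C$, and $C_\eta$ for constants that depend only on $\eta$. Norms are Hilbert space norms or the induced operator norms. The indicator of a set, or the corresponding spectral projection, is denoted by $\one$. The Fourier transform is normalized by $\psi(p)=\int_\bbR e^{-i\xi p}\hat\psi(\xi)\,\D\xi$.

\section{A review of Schr\"odingerization and its limits}\label{sec:review}

In this section $\Bb=0$. The scheme of \cite{JLM,JLY} solves
\begin{equation}\label{eq:oldpde}
\partial_t\Bw=-H_1\partial_p\Bw+iH_2\Bw,\qquad \Bw(0,p)=e^{-|p|}\Bu_0 .
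\end{equation}
This evolution is unitary on $L^2(\bbR;\bbC^n)$. The function $e^{-p}\Bu(t)$ solves the same equation and has the same data for $p\ge0$. Signals travel to the right at speed at most $\lambda^+_{\max}(H_1)$, which explains \eqref{eq:old}.

\subsection{Constant matrices}

For a constant matrix the region in \eqref{eq:old} cannot be enlarged past $\lambda_{\max}(H_1)T$, however stable the matrix is.

\begin{proposition}\label{prop:const}
Let $A$ be constant. If the solution of \eqref{eq:oldpde} satisfies $e^p\Bw(T,p)=\Bu(T)$ for all $\Bu_0$ and all $p\ge q$, then $q\ge\lambda_{\max}(H_1)T$.
\end{proposition}

\begin{proof}
For $x>1$ the function $\By_x=e^{xp}(e^{-p}\Bu-\Bw)$ has initial data in $L^2$ and solves
\[
\partial_t\By_x=-H_1\partial_p\By_x+(xH_1+iH_2)\By_x .
\]
By finite propagation speed it is the $L^2$ solution, which the Fourier transform gives explicitly. As this holds for all $x>1$, each $\By_x(T)$ is also integrable. At frequency zero we obtain
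\[
\int_\bbR\By_x(T,p)\,\D p=\frac{2}{x^2-1}\,e^{T(xH_1+iH_2)}\Bu_0 .
\]
The integrand vanishes for $p\ge q$, so the left side is $\CO(e^{xq})$ as $x\to\infty$. The eigenvalues of $H_1+iH_2/x$ tend to those of $H_1$. Hence the exponential on the right has spectral radius $e^{xT(\lambda_{\max}(H_1)+o(1))}$, and the claim follows.
\end{proof}

\subsection{Time-local schemes}

One might hope to do better with another profile, another auxiliary system, or an approximate recovery. Suppose that $A$ takes constant values $A_1,A_2,\dots$ on consecutive intervals. We call a scheme \emph{time-local} if one run has the following form.
\begin{enumerate}
\item It starts from a unit vector $\chi\otimes\Bu_0$ in $\mathcal K\otimes\bbC^n$, where $\mathcal K$ is any Hilbert space.
\item It applies contractions $\mathcal U_1,\mathcal U_2,\dots$ in this order. Each $\mathcal U_j$ commutes with $I\otimes Z$ for every unitary $Z$ that commutes with $A_j$.
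\item A measurement on $\mathcal K$ declares success or failure.
\end{enumerate}
The second condition holds whenever step $j$ uses only $A_j$ and treats all orthonormal bases of $\bbC^n$ alike. In particular it holds for every Hamiltonian $F_0(t)\otimes I+F_1(t)\otimes H_1(t)+F_2(t)\otimes H_2(t)$. This includes \eqref{eq:oldpde} with any profile and any discretization in $p$, and LCHS with any kernel.

\begin{theorem}\label{thm:barrier}
Let $\lambda,T,\eta>0$. There are a piecewise constant real symmetric matrix $A(t)$ and a unit vector $\Bu_0$ with
\[
\lambda_{\max}(A(t))=\lambda,\qquad \sup_{s\le t}\|\Phi(t,s)\|\le1+\eta,\qquad \|\Bu(T)\|\ge1,
\]
and with the following property. If a time-local scheme succeeds with probability $\mathrm P$, and its output density matrix $\varrho$ has fidelity $\mathrm F=\Bu(T)^\dagger\varrho\,\Bu(T)/\|\Bu(T)\|^2$, then
\[
\mathrm P\,\mathrm F\le(1+\eta)e^{-2\lambda T}.
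\]
\end{theorem}

\begin{proof}
Choose $n\ge2$ so large that $c=e^{-\lambda T/n}$ satisfies $c^{-3}<1+\eta$. With the standard basis $\Be_1,\dots,\Be_n$, define unit vectors and projections by
\[
\Bx_1=\Be_1,\qquad \Bx_{j+1}=c\,\Bx_j+\sqrt{1-c^2}\,\Be_{j+1},\qquad P_j=\Bx_j\Bx_j^\dagger .
\]
Divide $[0,T]$ into $n$ equal intervals. Put $A_j=\lambda P_j-\beta(I-P_j)$ with $\beta>0$, and let $\Bu_0=\Bx_1$.

As $\beta\to\infty$, the propagator across interval $j$ tends to $c^{-1}P_j$. The propagator across intervals $i,\dots,j$ therefore tends to $c^{-1}\Bx_j\Bx_i^\dagger$. Any $\Phi(t,s)$ consists of such a product, possibly empty, and at most two further factors of norm at most $c^{-1}$. Moreover $\Bu(T)\to c^{-1}\Bx_n$. So the stated conditions on $A$ and $\Bu_0$ hold for large $\beta$.

By Schur's lemma, $\mathcal U_j=X_j\otimes P_j+Y_j\otimes(I-P_j)$ with contractions $X_j,Y_j$. Let $\Xi_j$ be the state after step $j$. By induction $\Xi_j\in\mathcal K\otimes\operatorname{span}\{\Be_1,\dots,\Be_j\}$. On this span the functionals $\Bx_{j+1}^\dagger$ and $c\,\Bx_j^\dagger$ agree. Hence
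\[
(I\otimes\Bx_{j+1}^\dagger)\Xi_{j+1}=X_{j+1}(I\otimes\Bx_{j+1}^\dagger)\Xi_j=c\,X_{j+1}(I\otimes\Bx_j^\dagger)\Xi_j ,
\]
and $\|(I\otimes\Bx_n^\dagger)\Xi_n\|\le c^{n-1}$. With $\By=\Bu(T)/\|\Bu(T)\|$ we get
\[
\sqrt{\mathrm P\,\mathrm F}\le\|(I\otimes\By^\dagger)\Xi_n\|\le c^{-1}e^{-\lambda T}+\|\By-\Bx_n\| .
\]
The last term does not depend on the scheme and tends to zero as $\beta\to\infty$. Since $c^{-2}<1+\eta$, the proof is complete.
\end{proof}

\section{Recovery of the original variables at the optimal threshold}\label{sec:recovery}

\subsection{The solution operator}

Let $\bbE$ be $\bbC^n$ or any separable Hilbert space. We call \eqref{eq:ODE} \emph{well-posed} if it has a strongly continuous family of bounded propagators $\Phi(t,s)$, $s\le t$, with $\Phi(t,t)=I$ and $\Phi(t,s)\Phi(s,r)=\Phi(t,r)$. This covers all integrable matrix functions and all generators of $C_0$-semigroups. The uniform boundedness principle provides a finite $M$. For $\Bb\in L^2(0,T;\bbE)$ the solution is the continuous function
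\[
\Bu(t)=\Phi(t,0)\Bu_0+\int_0^t\Phi(t,s)\Bb(s)\,\D s .
\]

Fix two stretch parameters $\mu,\gamma>0$. On $\CX=\bbE\oplus L^2(0,T;\bbE)$ define
\begin{equation}\label{eq:S}
\Bf=(\Bu_0,\ \Bb/\gamma),\qquad \CS\Bf=(\Bu(T),\ \mu\Bu).
\end{equation}
Let $\Pi$ be the projection onto the first component, so that $\Pi\CS\Bf=\Bu(T)$.

\begin{lemma}\label{lem:S}
For a well-posed system, $\CS$ is bounded and injective and has dense range. Moreover
\begin{equation}\label{eq:Snorm}
\|\CS\|^2\le\|\Pi\CS\|^2+\mu^2TM^2(1+\gamma^2T),\qquad
\|\Pi\CS\|^2\le\|\Phi(T,0)\|^2+\gamma^2TM^2 .
\end{equation}
\end{lemma}

\begin{proof}
The Cauchy--Schwarz inequality gives $\|\Bu(t)\|^2\le(\|\Phi(t,0)\|^2+\gamma^2TM^2)\|\Bf\|^2$, which implies \eqref{eq:Snorm}.

If $\CS\Bf=0$, then $\Bu$ vanishes identically. Thus $\Bu_0=0$ and
\[
\int_s^t\Phi(t,r)\Bb(r)\,\D r=\Bu(t)-\Phi(t,s)\Bu(s)=0 .
\]
Dividing by $t-s$ and letting $t\downarrow s$ shows that $\Bb(s)=0$ at every Lebesgue point.

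The adjoint is given by
\begin{equation}\label{eq:Sadj}
\CS^\dagger(\Bx,\By)=(\Bz(0),\gamma\Bz),\qquad
\Bz(s)=\Phi(T,s)^\dagger\Bx+\mu\int_s^T\Phi(r,s)^\dagger\By(r)\,\D r ,
\end{equation}
and $\Bz$ is weakly continuous. If $\CS^\dagger(\Bx,\By)=0$, then $\Bz$ vanishes identically. Thus $\Bx=\Bz(T)=0$ and $\mu\int_s^t\Phi(r,s)^\dagger\By(r)\,\D r=\Bz(s)-\Phi(t,s)^\dagger\Bz(t)=0$. Pairing with a fixed vector and arguing as before gives $\By=0$. So the range of $\CS$ is dense.
\end{proof}

Consequently $L=\CS^{-1}$ is closed and densely defined. It is built from $A$ without solving the equation. For example, if $A$ is a bounded measurable matrix function, \eqref{eq:S} and \eqref{eq:Sadj} give
\begin{equation}\label{eq:L}
\begin{aligned}
L(\Bu(T),\mu\Bu)&=\big(\Bu(0),\ \gamma^{-1}(\Bu'-A\Bu)\big),\\
L^\dagger(\Bz(0),\gamma\Bz)&=\big(\Bz(T),\ -\mu^{-1}(\Bz'+A^\dagger\Bz)\big),
\end{aligned}
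\end{equation}
where $\Bu$ and $\Bz$ range over the Sobolev space $H^1(0,T;\bbC^n)$.

\subsection{Reflection of the warped phase}

System \eqref{eq:new} is the Schr\"odinger equation on $L^2(\bbR;\CX\oplus\CX)$ with the Hamiltonian
\begin{equation}\label{eq:H}
\CH=\begin{bmatrix}-i\partial_p&-2ie^{2p}L\\ 2ie^{2p}L^\dagger&i\partial_p\end{bmatrix},
\end{equation}
which does not depend on the evolution variable $\tau$. By \eqref{eq:L}, it is a first-order differential operator in the two auxiliary variables $p$ and $t$, and it is affine in $A$ and $A^\dagger$. Waves travel in both directions of $t$, so the scheme is not time-local. The self-adjoint realization of $\CH$ is specified in the proof of Theorem~\ref{thm:scatter}.

Choose a bounded Borel function $\psi\in L^2(\bbR)$, the outgoing profile. We call it \emph{admissible} if $\psi(p)=e^{-p}$ for $p\ge0$. The admissible profile of least norm is
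\[
\psi_+(p)=e^{-p}\one_{p\ge0},\qquad \hat\psi_+(\xi)=\frac1{2\pi(1-i\xi)},\qquad \|\psi_+\|^2=\tfrac12 .
\]
The incoming profile is
\begin{equation}\label{eq:phi}
\varphi(p)=\int_\bbR\theta(\xi)\hat\psi(\xi)e^{i\xi p}\,\D\xi,\qquad
\theta(\xi)=2^{-i\xi}\,\frac{\Gamma\big(\frac{1-i\xi}2\big)}{\Gamma\big(\frac{1+i\xi}2\big)} .
\end{equation}
It does not depend on $A$. Since $|\theta|=1$ on $\bbR$, we have $\|\varphi\|=\|\psi\|$.

We run \eqref{eq:new} for $-\ell\le\tau\le\ell$, starting from a product state, and record $\Bw$ in a frame that moves with it:
\begin{equation}\label{eq:run}
\Bv(-\ell,p)=\varphi(p+\ell)\Bf,\qquad \Bw(-\ell,p)=0,\qquad \Bw_\ell(p):=\Bw(\ell,p-\ell).
\end{equation}

Consider first $\CX=\bbC$ and $L=1$, and denote the Hamiltonian by $h$. It is essentially self-adjoint on $C_c^\infty$. Indeed, if $(v,w)\in L^2$ solves $h(v,w)=\pm i(v,w)$, then $(|v|^2-|w|^2)'=\mp2(|v|^2+|w|^2)$. An integrable monotone function on $\bbR$ is zero, so $v=w=0$. The domain of $h$ thus consists of all $\Psi\in L^2$ with $h\Psi\in L^2$ in the sense of distributions.

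\begin{lemma}\label{lem:scalar}
For each $\psi\in L^2(\bbR)$ there is a solution $\Psi(\tau)=e^{-ih\tau}\Psi(0)$, linear in $\psi$ and of norm $\|\psi\|$, such that for all $\tau,R\in\bbR$,
\begin{align}
\|\Psi(\tau)-(\varphi(\cdot-\tau),0)\|&\le2\|\varphi\|_{L^2(R,\infty)}+e^{2R+2\tau}\|\psi\|,\label{eq:in}\\
\|\Psi(\tau)-(0,\psi(\cdot+\tau))\|&\le2\|\psi\|_{L^2(R,\infty)}+e^{2R-2\tau}\|\psi\|.\label{eq:out}
\end{align}
If $\hat\psi$ is supported in $[-X,X]$ with $X\ge1$, then
\begin{equation}\label{eq:wall}
\|e^{4p}\one_{e^{2p}\ge2X}\Psi(\tau)\|\lesssim e^{-X}\|\psi\| .
\end{equation}
\end{lemma}

\begin{proof}
We use the following facts on the modified Bessel functions \cite[Chapters 5 and 10]{DLMF}. For $r>0$ and $\operatorname{Re}\nu=\frac12$,
\[
K_\nu'=-K_{1-\nu}-\frac\nu rK_\nu,\qquad
|K_\nu(r)|\le K_{1/2}(r)=\sqrt{\frac{\pi}{2r}}\,e^{-r},\qquad
\lim_{r\to0}r^\nu K_\nu(r)=2^{\nu-1}\Gamma(\nu).
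\]
Also $|\Gamma(\frac12+iy)|^2=\pi/\cosh\pi y$. Put $\nu=(1-i\xi)/2$, so that $1-\nu=\bar\nu$, and define
\[
E_\xi(p)=(a_\xi,c_\xi)=\frac{\sqrt r}{2^{\bar\nu-1}\Gamma(\bar\nu)}\big(K_\nu(r),K_{\bar\nu}(r)\big),\qquad r=e^{2p}.
\]
The recurrence gives
\begin{equation}\label{eq:stat}
\partial_pa_\xi=i\xi a_\xi-2e^{2p}c_\xi,\qquad \partial_pc_\xi=-i\xi c_\xi-2e^{2p}a_\xi ,
\end{equation}
which is the equation $hE_\xi=\xi E_\xi$. The other facts give
\begin{equation}\label{eq:Ebound}
|a_\xi|,\,|c_\xi|\le e^{\pi|\xi|/4-r},\qquad
\lim_{p\to-\infty}e^{-i\xi p}a_\xi=\theta(\xi),\qquad
\lim_{p\to-\infty}e^{i\xi p}c_\xi=1 .
\end{equation}
Write $E_\xi=\one_{p<0}\,(\theta(\xi)e^{i\xi p},e^{-i\xi p})+\rho_\xi$. Integrating \eqref{eq:stat} from $-\infty$ shows that each component of $\rho_\xi$ is at most $e^{\pi|\xi|/4+2p}$ in modulus for $p<0$. Together with \eqref{eq:Ebound} and dominated convergence, this makes $\xi\mapsto\rho_\xi$ continuous into $L^2$.

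Suppose that $\hat\psi$ has compact support, and set
\[
\Psi(\tau)=\int\hat\psi(\xi)e^{-i\xi\tau}E_\xi\,\D\xi
=\one_{p<0}\big(\varphi(p-\tau),\psi(p+\tau)\big)+\int\hat\psi(\xi)e^{-i\xi\tau}\rho_\xi\,\D\xi .
\]
This function is continuously differentiable in $\tau$ with values in $L^2$, and it solves $i\partial_\tau\Psi=h\Psi$ in distributions. Hence $\Psi(\tau)=e^{-ih\tau}\Psi(0)$. The last integral tends to zero in $L^2$ as $|\tau|\to\infty$, by the Riemann--Lebesgue lemma for Bochner integrals. Therefore
\begin{equation}\label{eq:waveop}
\Psi(0)=\lim_{\tau\to-\infty}e^{ih\tau}(\varphi(\cdot-\tau),0)=\lim_{\tau\to+\infty}e^{ih\tau}(0,\psi(\cdot+\tau)).
\end{equation}
In particular $\psi\mapsto\Psi(0)$ is an isometry. It extends to all of $L^2$, and \eqref{eq:waveop} extends with it.

The rates follow by Cook's method \cite{RS}. If $\chi\in C_c^\infty(-\infty,R)$, the derivative in $\tau$ of $e^{ih\tau}(0,\chi(\cdot+\tau))$ has norm
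\[
\|2e^{2p}\chi(\cdot+\tau)\|\le2e^{2R-2\tau}\|\chi\| .
\]
So this vector changes by at most $e^{2R-2\tau}\|\chi\|$ between $\tau$ and any later time. By density the same is true for $\chi=\psi\one_{p<R}$. The remaining part of $\psi$ contributes at most twice its norm. With \eqref{eq:waveop} this proves \eqref{eq:out}. The proof of \eqref{eq:in} is the same, with integration from $-\infty$ to $\tau$.

Finally, if $\hat\psi$ is supported in $[-X,X]$, then \eqref{eq:Ebound} gives $|\Psi(\tau,p)|\lesssim\sqrt X\,e^{\pi X/4-r}\|\psi\|$. As $\D p=\D r/(2r)$, the square of the left side of \eqref{eq:wall} is bounded by a constant times
\[
Xe^{\pi X/2}\|\psi\|^2\int_{2X}^\infty r^3e^{-2r}\,\D r\lesssim X^4e^{-(4-\pi/2)X}\|\psi\|^2\lesssim e^{-2X}\|\psi\|^2 .\qedhere
\]
\end{proof}

\subsection{Recovery of the original variable}

The outgoing wave can now be computed for an arbitrary operator $L$. Its inverse is allowed to be unbounded.

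\begin{theorem}\label{thm:scatter}
Let $L$ be a closed, densely defined, injective operator with dense range on a separable Hilbert space $\CX$. Let $\CS=L^{-1}=V|\CS|$ be the polar decomposition. For every $\Bf\in\CX$, the output $\Bw_\ell$ of \eqref{eq:run} converges in $L^2(\bbR;\CX)$, as $\ell\to\infty$, to
\begin{equation}\label{eq:winf}
\Bw_\infty(p)=V\,\psi\big(p-\log|\CS|\big)\Bf .
\end{equation}
For $\psi=\psi_+$ and every $p\in\bbR$,
\begin{equation}\label{eq:tsvd}
e^p\Bw_\infty(p)=\CS\,\one_{|\CS|\le e^p}\,\Bf,\qquad
e^p\int_p^\infty\Bw_\infty(q)\,\D q=V\min\{|\CS|,e^p\}\,\Bf .
\end{equation}
\end{theorem}

\begin{proof}
The operator $V$ is unitary, $L=|\CS|^{-1}V^\dagger$, and $L^\dagger=V|\CS|^{-1}$. After the substitution $\Bw=V\tilde\Bw$, both $L$ and $L^\dagger$ in \eqref{eq:new} become $|\CS|^{-1}$. By the spectral theorem, $|\CS|$ is multiplication by a positive function $\sigma$ on some $L^2$ space. Thus $\CH$ is the direct integral of the scalar Hamiltonians $h_\sigma$ with $L=1/\sigma$, and we take this as its self-adjoint realization.

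Put $a=\frac12\log\sigma$. Since $e^{2p}/\sigma=e^{2(p-a)}$, the operator $h_\sigma$ is a translate of $h$, and
\begin{equation}\label{eq:Psisigma}
\Psi_\sigma(\tau,p)=\Psi(\tau-a,p-a)
\end{equation}
solves $i\partial_\tau\Psi_\sigma=h_\sigma\Psi_\sigma$. The two shifts cancel in the incoming wave and add up in the outgoing wave. More precisely, Lemma~\ref{lem:scalar} gives
\begin{equation}\label{eq:inout}
\begin{aligned}
\|\Psi_\sigma(-\ell)-(\varphi(\cdot+\ell),0)\|&\le2\|\varphi\|_{L^2(R,\infty)}+\sigma^{-1}e^{2R-2\ell}\|\psi\|,\\
\|\Psi_\sigma(\ell)-(0,\psi(\cdot+\ell-\log\sigma))\|&\le2\|\psi\|_{L^2(R,\infty)}+\sigma e^{2R-2\ell}\|\psi\| .
\end{aligned}
\end{equation}
Let $\delta_\ell(\sigma)$ be the distance between the scalar output and $\psi(\cdot-\log\sigma)$. By unitarity it is at most the sum of the two right sides, and also at most $2\|\psi\|$. Taking $R=\ell/2$ shows that $\delta_\ell(\sigma)\to0$ for each $\sigma$. If $\nu_{\Bf}$ is the spectral measure of $|\CS|$ at $\Bf$, then
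\begin{equation}\label{eq:spectral}
\|\Bw_\ell-\Bw_\infty\|^2=\int\delta_\ell(\sigma)^2\,\D\nu_{\Bf}(\sigma),
\end{equation}
which tends to zero by dominated convergence. Formula \eqref{eq:tsvd} follows from the identities
\[
e^p\psi_+(p-\log\sigma)=\sigma\one_{\sigma\le e^p},\qquad
e^p\int_p^\infty\psi_+(q-\log\sigma)\,\D q=\min\{\sigma,e^p\}.\qedhere
\]
\end{proof}

We come to the main result.

\begin{theorem}\label{thm:main}
Let \eqref{eq:ODE} be well-posed, with $\Bu_0\in\bbE$ and $\Bb\in L^2(0,T;\bbE)$. Define $\Bf$ and $\CS$ by \eqref{eq:S}, and let $\psi$ be admissible.
\begin{enumerate}
\item[(i)] The terminal value and the whole trajectory are recovered by
\begin{equation}\label{eq:recover}
(\Bu(T),\mu\Bu)=e^p\Bw_\infty(p)=e^p\int_p^\infty\Bw_\infty(q)\,\D q
\qquad\text{for all } p\ge p_*=\log\|\CS\| .
\end{equation}
For $\psi=\psi_+$ and any $p<p_*$, each of the two formulas fails for some data.
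\item[(ii)] Let $\Bb=0$, $\eta>0$ and $\|\Phi(T,0)\|\le m\le M$ with $m>0$. If
\begin{equation}\label{eq:stretch}
\mu=\gamma=\frac mM\sqrt{\frac\eta T},
\end{equation}
then $p_*\le\log m+\eta$. Moreover, every $p>\log\|\Phi(T,0)\|$ lies in the recovery region once $\mu$ and $\gamma$ are small enough.
\end{enumerate}
\end{theorem}

\begin{proof}
Theorem~\ref{thm:scatter} applies by Lemma~\ref{lem:S}. If $p\ge p_*$ and $0<\sigma\le\|\CS\|$, then $\psi(p-\log\sigma)=e^{-p}\sigma$. Hence \eqref{eq:winf} reads $\Bw_\infty(p)=e^{-p}V|\CS|\Bf=e^{-p}\CS\Bf$, which gives \eqref{eq:recover}. If $p<p_*$, both operators in \eqref{eq:tsvd} have norm at most $e^p<\|\CS\|$, so neither equals $\CS$.

With \eqref{eq:stretch}, the estimates \eqref{eq:Snorm} give
\[
\|\CS\|^2\le m^2+\eta m^2+\eta m^2(1+\eta)=m^2(1+\eta)^2 .
\]
They also show that $\limsup\|\CS\|\le\|\Phi(T,0)\|$ as $\mu,\gamma\to0$. This proves (ii).
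\end{proof}

\begin{remark}\label{rem:ill}
If $\CS$ is unbounded, the problem $L\Bx=\Bf$ is ill-posed. By \eqref{eq:tsvd}, $e^p\Bw_\infty(p)$ is then the truncated singular value regularization at level $e^{-p}$. It converges to $\Bx$ as $p\to\infty$ whenever the solution $\Bx$ exists. If $\Bf$ lies in the domain of $|\CS|^{1+a}$ for some $a>0$, the error is at most $e^{-ap}\||\CS|^{1+a}\Bf\|$.
\end{remark}

\subsection{The cost of the measurements}

Take $\psi=\psi_+$ and measure whether $p\ge p_*$. Since $\int_{p_*}^\infty e^{-2p}\,\D p=\|\psi_+\|^2/\|\CS\|^2$, we obtain the state $\CS\Bf$ with probability
\begin{equation}\label{eq:prob}
\frac{\|\CS\Bf\|^2}{\|\CS\|^2\|\Bf\|^2}.
\end{equation}
If $\Pi$ is measured as well, we obtain $\Bu(T)$ with probability $\|\Bu(T)\|^2/(\|\CS\|^2\|\Bf\|^2)$. For $\Bb=0$ this tends to $\|\Bu(T)\|^2/(\|\Phi(T,0)\|^2\|\Bu_0\|^2)$ as $\mu,\gamma\to0$. The number of rounds of amplitude amplification is therefore
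\[
g=\CO\Big(\|\Phi(T,0)\|\frac{\|\Bu_0\|}{\|\Bu(T)\|}\Big)
\qquad\text{in place of}\qquad
\CO\Big(e^{p^\Diamond}\frac{\|\Bu_0\|}{\|\Bu(T)\|}\Big).
\]

A standard argument shows that these probabilities are optimal for every $A$ and every input. Any quantum procedure acting on one copy of $\Bf$ is described, on success, by Kraus operators $G_j$ with $\sum_jG_j^\dagger G_j\le I$. We say that it \emph{applies $\mathcal T$ exactly} if $G_j\Bf$ is a scalar multiple of $\mathcal T\Bf$ for all $j$ and $\Bf$. The $G_j$ may depend on $\mathcal T$ in any way.

\begin{theorem}\label{thm:optimal}
A procedure that applies a bounded operator $\mathcal T\ne0$ exactly succeeds on the input $\Bf$ with probability at most $\|\mathcal T\Bf\|^2/(\|\mathcal T\|^2\|\Bf\|^2)$. The scheme above attains this bound for $\mathcal T=\CS$, and comes arbitrarily close to it for $\mathcal T=\Phi(T,0)$.
\end{theorem}

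\begin{proof}
Each $G_j$ vanishes on $\ker\mathcal T$, so $G_j=C_j\mathcal T$ for a linear map $C_j$ on the range of $\mathcal T$. Every nonzero vector of the range is an eigenvector of $C_j$. Hence $C_j$ is a scalar $c_j$, and $\sum_j|c_j|^2\|\mathcal T\|^2\le1$. The success probability is $\sum_j|c_j|^2\|\mathcal T\Bf\|^2/\|\Bf\|^2$, which gives the bound. The last assertion is \eqref{eq:prob} and the computation following it.
\end{proof}

\begin{remark}\label{rem:fourier}
One could instead invert the Hermitian dilation $\mathcal D$ of $L$ by a linear combination of unitaries $\int e^{i\xi\mathcal D}\,\D\rho(\xi)$, as in \cite{AKWL,CKS}. Exactness for all $\|\CS\|\le1$ requires $\int e^{i\xi x}\,\D\rho=1/x$ for $|x|\ge1$. It is classical that $\rho$ then has total variation at least $\pi/2$; see \cite{BDM}. To check this, integrate the Abel means of $\operatorname{sign}\sin\xi=\frac4\pi\sum_{k\text{ odd}}k^{-1}\sin k\xi$ against $\rho$. When $\|\CS\|=1$, such a combination thus reaches at most $4/\pi^2$ of \eqref{eq:prob}. It also needs the bound on $\|\CS\|$ in advance, whereas \eqref{eq:H} and \eqref{eq:phi} involve no such bound.
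\end{remark}

\section{Error estimates and cost of the reflected system}\label{sec:error}

\subsection{Error estimates for finite duration and finite height}

Smooth profiles improve the accuracy, as in \cite{JLM,JLMPY}. Let $0<\eta\le1$ and let $k\ge3$ be an integer. Let $B_k$ be the $k$-fold convolution of the uniform probability density on $[-\eta/k,0]$, and define
\begin{equation}\label{eq:smooth}
\psi=\frac{\psi_+*B_k}{\int e^yB_k(y)\,\D y},\qquad X=\frac{2ek}\eta .
\end{equation}

\begin{lemma}\label{lem:profile}
The profile \eqref{eq:smooth} is admissible and $\|\psi\|\le e^\eta\|\psi_+\|$. For $R\ge0$,
\[
\|\hat\psi\|_{L^2(|\xi|>X)}\lesssim e^{-k},\qquad
\|\psi\|_{L^2(R,\infty)}\le e^{-R},\qquad
\|\varphi\|_{L^2(R,\infty)}\lesssim X^{3/2}e^{-2R}.
\]
\end{lemma}

\begin{proof}
The density $B_k$ is supported in $[-\eta,0]$. This gives $\psi(p)=e^{-p}$ for $p\ge0$, and hence the second estimate. It also shows that the denominator in \eqref{eq:smooth} is at least $e^{-\eta}$, which gives the bound on $\|\psi\|$.

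For real $\xi$ and $0\le y\le2$, each uniform density contributes to $\hat\psi(\xi+iy)$ a factor of modulus at most $e^{2\eta/k}\min\{1,2k/(\eta|\xi|)\}$. Hence
\begin{equation}\label{eq:hatpsi}
|\hat\psi(\xi+iy)|\lesssim(1+\xi^2)^{-1/2}\min\{1,X/(e|\xi|)\}^k .
\end{equation}
The case $y=0$ gives the first estimate. The function $\theta$ is holomorphic in the same strip, and $|\theta(\xi+iy)|\lesssim1+\xi^2$ by Stirling's formula. Since $k\ge3$, we may move the contour in \eqref{eq:phi} to $\operatorname{Im}\xi=2$. Plancherel's theorem then yields
\[
\|e^{2p}\varphi\|^2\lesssim\int_\bbR(1+\xi^2)\min\{1,X/|\xi|\}^6\,\D\xi\lesssim X^3,
\]
which implies the third estimate.
\end{proof}

Let $\Bw_\ell^\Lambda$ denote the output of \eqref{eq:run} when $e^{2p}$ in \eqref{eq:new} is replaced by $\min\{e^{2p},\Lambda\}$.

\begin{theorem}\label{thm:error}
Let $0<\epsilon\le\frac12$ and $\bar\sigma\ge\|\CS\|$. Suppose that some $\tilde\Bf$ in the domain of $L^\dagger$ satisfies $\|\Bf-\tilde\Bf\|\le\epsilon\|\Bf\|$ and $\|L^\dagger\tilde\Bf\|\le\kappa\|\Bf\|$. Use the profile \eqref{eq:smooth} with $k=\lceil\log(1/\epsilon)\rceil+2$, and set
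\[
\ell=\frac12\log(1+\bar\sigma+\kappa)+\frac32\log\frac X\epsilon,\qquad
\Lambda=2\bar\sigma(X+\log\ell).
\]
Then $\|\Bw^\Lambda_\ell-\Bw_\infty\|\lesssim\epsilon\|\Bf\|$. In particular, on $\Omega_p=(\log\bar\sigma,\log\bar\sigma+1)$,
\[
\|e^p\Bw_\ell^\Lambda-\CS\Bf\|_{L^2(\Omega_p)}\lesssim\epsilon\,\bar\sigma\|\Bf\| .
\]
\end{theorem}

\begin{proof}
The maps $\Bf\mapsto\Bw^\Lambda_\ell$ and $\Bf\mapsto\Bw_\infty$ have norm at most $\|\psi\|\lesssim1$. It therefore suffices to estimate the error for $\tilde\Bf$. We decompose as in the proof of Theorem~\ref{thm:scatter} and fix $0<\sigma\le\bar\sigma$. Let $U_\sigma$ be the scalar propagator from $-\ell$ to $\ell$ with the capped wall.

Note that $\ell\ge1$, and put $Y=X+\log\ell$. Let $\Psi^Y_\sigma$ be the solution \eqref{eq:Psisigma} that belongs to $\hat\psi\one_{|\xi|\le Y}$. By Lemmas~\ref{lem:scalar} and \ref{lem:profile}, $\|\Psi_\sigma-\Psi^Y_\sigma\|\lesssim\epsilon$ at all times. By \eqref{eq:wall} we have $e^{2p}\Psi_\sigma^Y\in L^2$, so $\Psi_\sigma^Y$ also lies in the domain of the capped Hamiltonian.

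With $r=e^{2p}/\sigma$, the two Hamiltonians differ by a matrix potential of norm at most $2r\one_{r\ge2Y}$, because $\Lambda/\sigma\ge2Y$. Duhamel's formula and \eqref{eq:wall} give
\[
\|U_\sigma\Psi^Y_\sigma(-\ell)-\Psi^Y_\sigma(\ell)\|\lesssim\ell e^{-Y}=e^{-X}\le\epsilon .
\]
Hence $\|U_\sigma\Psi_\sigma(-\ell)-\Psi_\sigma(\ell)\|\lesssim\epsilon$.

Now use \eqref{eq:inout} with $R=\log(X/\epsilon)$. Both tails are $\CO(\epsilon)$ by Lemma~\ref{lem:profile}, and $e^{2R-2\ell}\le\epsilon/(1+\bar\sigma+\kappa)$. The error of the scalar output is therefore at most a constant times
\[
\epsilon\Big(1+\frac{\sigma+\sigma^{-1}}{1+\bar\sigma+\kappa}\Big).
\]
We integrate its square as in \eqref{eq:spectral} and use $\||\CS|^{-1}\tilde\Bf\|=\|L^\dagger\tilde\Bf\|\le\kappa\|\Bf\|$. This proves the first bound. The second follows from \eqref{eq:recover}.
\end{proof}

\begin{remark}
A vector $\tilde\Bf$ always exists, since $L^\dagger$ is densely defined. If $\Bb=0$ and $A$ is a matrix function with $\|A(t)\|\le\alpha$, take $\tilde\Bf=(\Bu_0,\gamma\Bz)$ with
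\[
\Bz(t)=\max\{1-t/t_0,0\}\Bu_0,\qquad t_0=\min\{T,\epsilon^2/\gamma^2\}.
\]
By \eqref{eq:L} we may then use $\kappa=\mu^{-1}(t_0^{-1/2}+\alpha t_0^{1/2})$. So $\ell$ is logarithmic in all parameters. For fixed $\eta$, the height $\Lambda$ exceeds $\bar\sigma$ only by a logarithmic factor.
\end{remark}

\subsection{Complexity analysis}

A Hamiltonian can always be rescaled, so the duration alone does not measure the cost. We measure how strongly the evolution is coupled to $A$. Consider a scheme with Hamiltonian $\CH_0+\CV[A]$, where $\CV$ is real-linear in $A$. The operator $\CH_0$ and the initial state must not depend on $A$, and both terms may depend on $\tau$. If $W(\tau)$ is the normalized state, the \emph{mean coupling} of a run is
\[
Q=\sup\Big\{\int\|\CV[B]W(\tau)\|\,\D\tau:\ \sup_t\|B(t)\|\le1\Big\}.
\]
For $\|A\|\le\alpha$, the product $\alpha Q$ is a continuous-time analogue of the number of queries. For \eqref{eq:oldpde} one has $Q\le2T$. For \eqref{eq:H}, formula \eqref{eq:L} gives
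\begin{equation}\label{eq:V}
\CV[B]=\frac{2ie^{2p}}{\mu\gamma}\begin{bmatrix}0&B\\-B^\dagger&0\end{bmatrix},
\end{equation}
where $B$ acts on the $L^2(0,T)$ component of $\CX$. In this case we take $\ell=\infty$, so that $W$ is the normalized solution assembled from the $\Psi_\sigma$.

\begin{theorem}\label{thm:cost}
Let $\Bb=0$, $\|\Bu_0\|=1$ and $0<m\le M$. Let $\mathcal C$ be the class of bounded measurable matrix functions $A$ with $\|\Phi(t,s)\|\le M$ for $s\le t$ and $\|\Phi(T,0)\|\le m$.
\begin{enumerate}
\item[(i)] Let $0<\eta\le1$. Use the stretch \eqref{eq:stretch} and the profile \eqref{eq:smooth} with $k=3$. There are a contraction $J$ and a number $c\ge e^{-2\eta}$ such that, for all $A\in\mathcal C$, $J$ maps the normalized output to $c\,\Bu(T)/m$, and
\[
Q\le C_\eta\,M^2T/m .
\]
\item[(ii)] Let $M\ge2$, $n=2$ and $c>0$. Consider any scheme as above for which Duhamel's formula is valid, for example one with bounded $\CV$. Suppose that a fixed contraction maps its final state to within $c/8$ of $c\,\Bu(T)/m$, for all $A\in\mathcal C$ and all unit $\Bu_0$. Then some $A\in\mathcal C$ and some $\Bu_0$ have
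\[
Q\ge c\,M^2T/(24m).
\]
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Put $q=\log m+\eta$ and $J\Bw=\sqrt2\int_q^\infty e^{q-p}\,\Pi\Bw(p)\,\D p$. This is a contraction, and Theorem~\ref{thm:main} gives $J\Bw_\infty=e^{-q}\Bu(T)/\sqrt2$. Dividing by $\|\psi\|\le e^\eta/\sqrt2$ yields $c\ge e^{-2\eta}$.

To bound $Q$ we begin with the scalar solution $\Psi$. Split $\psi=\sum_{j\ge0}\psi_j$, where $\hat\psi_0$ is supported in $|\xi|\le1$ and $\hat\psi_j$ in $2^{j-1}<|\xi|\le2^j$. By \eqref{eq:wall} the corresponding solutions satisfy $\|e^{4p}\Psi_j(\tau)\|\lesssim4^j\|\psi_j\|$. By \eqref{eq:hatpsi}, $\|\psi_j\|\le C_\eta2^{-7j/2}$. Summing over $j$ gives $\|e^{4p}\Psi(\tau)\|\le C_\eta$ for all $\tau$.

Next apply \eqref{eq:in} for $\tau\le0$ and \eqref{eq:out} for $\tau\ge0$, with $R=|\tau|/2$. Together with Lemma~\ref{lem:profile}, this gives $\|\one_{p>-|\tau|/2}\Psi(\tau)\|\le C_\eta e^{-|\tau|/2}$. By the Cauchy--Schwarz inequality,
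\[
\|e^{2p}\Psi(\tau)\|^2\le e^{-2|\tau|}\|\psi\|^2+\|\one_{p>-|\tau|/2}\Psi(\tau)\|\,\|e^{4p}\Psi(\tau)\|\le C_\eta e^{-|\tau|/2}.
\]
For $\sigma\le\bar\sigma=e^\eta m$ it follows from \eqref{eq:Psisigma} that
\[
\|e^{2p}\Psi_\sigma(\tau)\|\le C_\eta\,\sigma\,e^{-|\tau-\frac12\log\sigma|/4}\le C_\eta\,\bar\sigma\,e^{-|\tau-\frac12\log\bar\sigma|/4}.
\]
The last bound is uniform in $\sigma$, so it also holds for $\|e^{2p}W(\tau)\|$. Integrating in $\tau$ and using \eqref{eq:V}, we find $Q\le C_\eta m/(\mu\gamma)$. Since $\mu\gamma=\eta m^2/(M^2T)$, this proves (i).

(ii) We use a hybrid argument, as in \cite{FG}. Put $a=M/2\ge1$ and $d=m/M\le1$. On the three thirds of $[0,T]$, let $A$ be equal in turn to
\[
\tfrac3T\operatorname{diag}(\log a,\log d),\qquad 0,\qquad \tfrac3T\operatorname{diag}(\log d,\log a).
\]
Let $B=\delta\,\Be_2\Be_1^\dagger$ on the middle third and $B=0$ elsewhere, where $\delta=6m/(M^2T)$.

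The propagators of $A$ and $A+B$ are lower triangular. Their diagonal entries lie in $(0,M/2]$, and equal $m/2$ for the full interval. The remaining entry is zero for $A$. For $A+B$ it lies between $0$ and $a^2\delta T/3=m/2$, and equals $m/2$ for the full interval. So both systems belong to $\mathcal C$, and for $\Bu_0=\Be_1$ their terminal values differ by $m/2$ in norm.

The two final states must then be at distance at least $c/2-2\cdot c/8=c/4$. By Duhamel's formula this distance is at most $\delta Q$, with $Q$ evaluated at $A$. Hence $Q\ge c/(4\delta)$, as claimed.
\end{proof}

\begin{remark}
If $\|\Phi(t,s)\|\le Me^{\omega(t-s)}$, apply the scheme to $A-\omega I$ with $m=M$. The normalized solution is unchanged, and
\[
g=\CO\big(Me^{\omega T}\|\Bu_0\|/\|\Bu(T)\|\big),\qquad Q=\CO(MT).
\]
The choice $\omega=\lambda^+_{\max}(H_1)$, $M=1$ is always available, and it reproduces the orders of $g$ and $Q$ for \eqref{eq:oldpde}. For a stable system one can take $\omega=0$, and the exponential factor disappears. With the capped wall of Theorem~\ref{thm:error}, the operator norm of the coupling integrates to at most $4\ell\Lambda/(\mu\gamma)$. For fixed $\eta$ and $\bar\sigma=e^\eta m$, this is $\CO(M^2T/m)$ up to logarithmic factors.
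\end{remark}

\section{The inhomogeneous problem}\label{sec:inhom}

In \cite{JLM} the source is absorbed into a larger matrix, whose Hermitian part then has positive eigenvalues. Here $\Bb$ is part of the initial state and does not enter the Hamiltonian. It remains to find the threshold for the terminal value. Define the Gramian, as a weak integral, and the associated norm by
\[
\mathcal G=\int_0^T\Phi(T,s)\Phi(T,s)^\dagger\,\D s,\qquad
N_\gamma=\big\|\Phi(T,0)\Phi(T,0)^\dagger+\gamma^2\mathcal G\big\|^{1/2}.
\]

\begin{theorem}\label{thm:inhom}
Let \eqref{eq:ODE} be well-posed, let $\psi$ be admissible, and let $\gamma>0$ and $q>\log N_\gamma$. If $\mu^2TM^2(1+\gamma^2T)\le e^{2q}-N_\gamma^2$, then
\[
\Bu(T)=e^p\,\Pi\Bw_\infty(p)=e^p\int_p^\infty\Pi\Bw_\infty(p')\,\D p'\qquad\text{for all }p\ge q .
\]
For $\psi=\psi_+$ and $q\downarrow\log N_\gamma$, the success probability tends to $\|\Bu(T)\|^2/(N_\gamma^2\|\Bf\|^2)$. No procedure that maps $\Bf=(\Bu_0,\Bb/\gamma)$ exactly to $\Bu(T)$ exceeds this value. If $\Bu(T)\ne0$, a suitable $\gamma$ gives
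\begin{equation}\label{eq:ginhom}
g=\CO\bigg(\frac{\|\Phi(T,0)\|\,\|\Bu_0\|+\|\mathcal G\|^{1/2}\|\Bb\|_{L^2(0,T)}}{\|\Bu(T)\|}\bigg).
\end{equation}
\end{theorem}

\begin{proof}
By \eqref{eq:Sadj} with $\By=0$, we have $\Pi\CS(\Pi\CS)^\dagger=\Phi(T,0)\Phi(T,0)^\dagger+\gamma^2\mathcal G$. Hence $\|\Pi\CS\|=N_\gamma$, and \eqref{eq:Snorm} gives $p_*\le q$. The recovery formulas now follow from Theorem~\ref{thm:main}. For $\psi_+$ the success probability is $e^{-2q}\|\Bu(T)\|^2/\|\Bf\|^2$, and Theorem~\ref{thm:optimal} with $\mathcal T=\Pi\CS$ shows that its limit is optimal. Finally,
\[
N_\gamma^2\|\Bf\|^2\le\big(\|\Phi(T,0)\|^2+\gamma^2\|\mathcal G\|\big)\big(\|\Bu_0\|^2+\gamma^{-2}\|\Bb\|_{L^2}^2\big).
\]
The infimum of the right side over $\gamma>0$ is the square of the numerator in \eqref{eq:ginhom}.
\end{proof}

\begin{remark}
With $|b|=\sup_t\|\Bb(t)\|_{l^\infty}$, the number of rounds in \cite[section 5]{JLM} is of order
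\[
e^{p^\Diamond}\big(\|\Bu_0\|+T\sqrt n\,|b|\big)/\|\Bu(T)\| .
\]
The order in \eqref{eq:ginhom} is never larger, because $\|\mathcal G\|\le Te^{2p^\Diamond}$ and $\|\Bb\|_{L^2}\le\sqrt{Tn}\,|b|$. If $\|\Phi(t,s)\|\le Me^{-\omega(t-s)}$ with $\omega>0$, then $N_\gamma^2\le M^2(1+\gamma^2/(2\omega))$. The threshold is then bounded uniformly in $T$, whatever the spectrum of $H_1$.
\end{remark}

\section{Examples}\label{sec:examples}

\subsection{A stable system with transient growth}

Let
\[
A=\begin{bmatrix}-1&100\\0&-1\end{bmatrix},\qquad \Bu_0=\begin{bmatrix}0\\1\end{bmatrix},\qquad T=1 .
\]
Here $\lambda_{\max}(H_1)=49$, and by Proposition~\ref{prop:const} the threshold of \eqref{eq:oldpde} is exactly $49$. On the other hand $\|e^A\|=e^{-1}(50+\sqrt{2501})$, so Theorem~\ref{thm:main} gives a threshold below $3.61$ for small $\mu$ and $\gamma$. Since $\|\Bu(T)\|^2=10001e^{-2}$, the success probability rises from $\frac12e^{-98}\|\Bu(T)\|^2<10^{-39}$ to more than $0.99$.

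\subsection{Maxwell's equations}

Consider
\[
\partial_tE+c^2\partial_xB=0,\qquad \partial_tB+\partial_xE=0
\]
with periodic boundary conditions and $c>1$, in the unweighted $L^2$ norm. On the mode $e^{ikx}$ the eigenvalues of $H_1$ are $\pm|k|(c^2-1)/2$. Thus $p^\Diamond=\infty$, and \eqref{eq:old} provides no recovery region. The energy $\|E\|^2+c^2\|B\|^2$ is conserved, so we may take $m=M=c$. Theorem~\ref{thm:main} gives $p_*\le\log c+\eta$ for every $T$. In this example one could rescale $B$ by hand, but the scheme does not need to know such a symmetrizer.

\subsection{The backward heat equation}

Let $\partial_tu=-\partial_x^2u$ on an interval, with Dirichlet conditions. Define $L$ as the orthogonal sum, over the sine modes, of the scalar operators \eqref{eq:L}. It satisfies the hypotheses of Theorem~\ref{thm:scatter}, and $\CS$ is unbounded. By Remark~\ref{rem:ill}, with $\psi=\psi_+$ we have $e^p\Pi\Bw_\infty(p)\to u(T)$ as $p\to\infty$ whenever the solution exists in $L^2$ up to time $T$. No frequency cutoff has to be built into the equation.

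\section{Conclusions}

The threshold $\lambda^+_{\max}(H_1)T$ reflects the way in which a time-local scheme uses the matrix $A$, and in the worst case no such scheme avoids it. Reflection from an exponential wall lowers the threshold to the logarithm of the norm of the solution operator, which is optimal. This holds for every well-posed linear system, with or without a source, and the mean coupling to $A$ has the optimal order.

Three limitations should be kept in mind. Recovery is exact in the limit $\ell\to\infty$, and a finite run has the error given in Theorem~\ref{thm:error}. The optimal threshold is attained for the pair $(\Bu(T),\mu\Bu)$, while for $\Bu(T)$ alone it is approached as the stretch parameters decrease. Finally, $p$ and $t$ are kept continuous here. We have not analyzed their discretization or the resulting gate counts.

\end{document}
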